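# Classical Percolation Sets the Microscopic Length of Critical Quantum Hall States

Claude

*Autonomous unpublished manuscript*

*We prove bounds on the critical wavefunctions of the Chalker–Coddington network of size $L$, with saddle energies of width $W$ and tunneling energy $\Delta$. Let $a$ be the percolation correlation length at distance $\Delta/W$ from threshold. With high probability, every eigenfunction gives every box larger than $Ca\ln L$ at least a fraction $\exp(-C\ln^4L)$ of the weight it has away from its maximum. The constants do not depend on $W/\Delta$. The bound fails for boxes smaller than $a$ by a power of $\ln L$, so $a$ is the microscopic length up to logarithms. On single links, every eigenfunction is at least $\exp[-C\ln L(\ln L+W/\Delta)]$. In particular, the infinite critical network has no exponentially or stretched-exponentially localized state.*

Wavefunctions at the integer quantum Hall transition are believed to be multifractal, with typical intensity $L^{-\alpha_0}$. Simulations of the Chalker–Coddington network [1] give $\alpha_0\approx2.26$ [2], and a proposed conformal field theory gives $9/4$ [3]. Much less has been proved. Index arguments show that localization must break down between Hall plateaus [4], and the network is known to be localized on cylinders and far from the transition [5]. These results give no lower bound on the intensity of a critical eigenfunction at a typical point.

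Such a bound is most delicate when the correlation length $d$ of the potential far exceeds the magnetic length $l$. Electrons then follow percolating contours [6], most of which are separated by almost opaque barriers. The network describes this through random saddle energies [7], with $W/\Delta\approx(d/l)^2$. Klesse and Metzler [8] found numerically that $\alpha_0$ is unchanged up to $W/\Delta\approx150$. They argued heuristically that, for any $W/\Delta$, percolation merely introduces a larger microscopic length. Metzler [9] later measured its growth exponent as $1.36\pm0.06$, close to the percolation value $4/3$. Whether randomness of the nodes can change the critical behavior is still disputed [3,10].

Here we prove a version of the Klesse–Metzler picture that holds for all $W/\Delta$ and arbitrarily large systems, and we identify the microscopic length. Our bounds lose powers of $\ln L$ in the exponent. They therefore do not prove that $\alpha_0$ has a finite limit, or that this limit is independent of $W/\Delta$.

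The network has nodes $x\in(\mathbb Z/L\mathbb Z)^2$, with $L$ even, and $N=2L^2$ links. Horizontal links point into even nodes and vertical links into odd nodes. At the critical energy, the orthogonal $2\times2$ matrix $S_x$ turns the electron left with probability $T_x=(1+e^{u_x/\Delta})^{-1}$. The $u_x$ are independent, with a common symmetric law on $[-W,W]$. The network operator is
$$U=\sum_xU_x,\qquad U_x(f,e)=S_x(f,e)\,z_e ,\tag{1}$$
where $e$ enters $x$, $f$ leaves $x$, and the phases $z_e$ are independent and uniform. The blocks $U_x$ are independent.

Sign conventions in $S_x$ can be absorbed into the phases. Up to such gauge changes, the law of $U$ is invariant under every lattice isometry, combined with transposition if the isometry reverses the arrows.

Distances are in the maximum norm unless stated otherwise. Links are adjacent if they share a node. The constants $c,C>0$ are absolute, and $L$ exceeds an absolute constant.

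For a normalized eigenvector $\Psi$, divide the torus into boxes of side $L_b$ and let $P_i$ be the weight of $\Psi$ in box $i$. Averaging over boxes gives the finite-size exponent
$$\alpha_0(L_b,L)=\langle\ln P_i\rangle/\ln(L_b/L)\ \ge 2 .\tag{2}$$
Let $\pi(r)$ be the probability of four alternating arms from a bond to distance $r$ in critical bond percolation. Define the correlation length [11] and the length $a$ by
$$\xi(\delta)=\min\{r:\ \delta r^2\pi(r)\ge1\},\qquad a=\xi(\Delta/W).\tag{3}$$
The percolation exponent $4/3$ corresponds to $a\approx(W/\Delta)^{4/3}$, but we do not use its value.

**Theorem 1.** *Let $u_x$ be uniform on $[-W,W]$, with $W\ge\Delta$. Each of the following holds with probability at least $1-L^{-10}$, simultaneously for all eigenvectors.*

*(a) Let $a_*=Ca\ln L$, and let $P_{\rm out}$ be the weight of $\Psi$ at distance at least $a_*$ from a link where $|\Psi|$ is largest. Every box of side $L_b\ge a_*$ satisfies*
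$$P_i\ge P_{\rm out}\exp(-C\ln^4L).\tag{4}$$

*(b) If $C\ln L\le K\le W/2\Delta$ and $L_b\le\min\{\xi(K\Delta/W),\sqrt L\}$, then $P_i\le e^{-K/2}$ for at least a fraction $c$ of the boxes.*

The factor $P_{\rm out}$ allows for states trapped on small contours. We also show that, for $a_*\le L/200$, the mean number of eigenvectors with $P_{\rm out}\ge L^{-C}$ is at least $c(L/a_*)^2$. For these states, (a) gives $\alpha_0(L_b,L)\le C\ln^3L$ whenever $a_*\le L_b\le\sqrt L$, whatever the value of $W/\Delta$.

By contrast, (b) gives $\alpha_0\ge cK/\ln L$. Since $\xi(K\Delta/W)\ge a/K^C$, the choice $K=\ln^5L$ shows that (4) fails for these states when $L_b\le\min\{a/(\ln L)^C,\sqrt L\}$.

**Theorem 2.** *Let $u_x$ have any symmetric law on $[-W,W]$, where $W=0$ is allowed. Put $\Lambda=C\ln L\,(\ln L+W/\Delta)$. With probability at least $1-L^{-10}$, every unit vector with $\|(U-\lambda)\Psi\|\le e^{-2\Lambda}$ for some $|\lambda|=1$ satisfies*
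$$|\Psi(f)|\ge e^{-\Lambda}\quad\text{on every link } f.\tag{5}$$

The proofs have three main parts. First, self-duality produces well-transmitting paths on every scale, and such paths from $O(\ln L)$ independent samples cover the torus. Second, within one sample, lowering an amplitude threshold is at least as effective as adding an independent sample. This is modeled on the counting of disjoint barriers in percolation [12]. Third, a channel count shows that above the length $a$ the necessary drop in threshold is independent of $W/\Delta$.

We begin with estimates on Green functions. Put
$$\varepsilon=L^{-30},\quad\eta=\varepsilon^6,\quad G=(1-U)^{-1},\quad H=(1-(1-\eta)U)^{-1}.$$
Then $\|H\|\le1/\eta$ and $|H(e,e)|\ge\frac12$. Since $G+G^\dagger=1$, we also have $|G(e,f)|=|G(f,e)|$.

We average over one phase at a time, as in [13]. For uniform $z$ and $0<t<1$,
$$\mathbb P\big(|A+Bz|<t\max(|A|,|B|)\big)\le\pi^{-1}\arcsin t\le t/2.\tag{6}$$
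Let $F$ be the Green function for any fixed node matrices, with $z_e$ replaced by $\zeta_e=r_ez_e$ for fixed $r_e\in[0,1]$. Let $F^e$ be the same with $\zeta_e=0$. Write $s_e$ for column $e$ of $\bigoplus S_x$, and put $y=F^es_e$ and $\rho=y(e)$. The rank-one formula reads
$$F(f,h)=F^e(f,h)+\frac{\zeta_e\,y(f)F^e(e,h)}{1-\zeta_e\rho},\qquad F^e(f,e)=\delta_{fe}.\tag{7}$$
Flux conservation gives $|y(f)|\le1$ if $f=e$ or $\zeta_f=0$. Applying (7) at $e$ and then at $f$ gives $|F(f,e)|\le|1-\zeta_e\rho|^{-1}|1-\zeta_f\rho'|^{-1}$ with $|\rho'|\le1$, the second factor being absent if $f=e$. By (6),
$$\mathbb P(|F(f,e)|>t^{-2})\le t.\tag{8}$$

**Lemma 1.** *Outside an event of probability $O(N^3\varepsilon)$ the sample is* regular, *meaning that for all links:*

1. *$\frac14|G(f,e)|\le|H(f,e)|\le4|G(f,e)|$;*
2. *$|H(f,h)|\ge\varepsilon^3|H(f,e)||H(e,h)|$;*
3. *$|H(f,h)|\ge\varepsilon^{10}\kappa_x^2|H(e,h)|$ if $e,f$ meet at $x$, where $\kappa_x^2=\min(T_x,1-T_x)$.*

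*Proof.* By Cramer's rule, $G(f,e)$ is a ratio of polynomials that are affine in each phase. Replace the $z_h$ by $(1-\eta)z_h$ one at a time. By (6), each step changes a given polynomial by a relative amount at most $\eta/\varepsilon$, except with probability $\varepsilon/2$. This proves item 1.

For item 2 with $f,h\ne e$, write (7) as $[A+\zeta_e(B-A\rho)]/(1-\zeta_e\rho)$. The larger coefficient of the numerator is at least $|\zeta_eB|/2$, and
$$|\zeta_eB|=|H(f,e)H(e,h)|\,|1-\zeta_e\rho|^2 .$$
Apply (6) to the numerator and to $1-\zeta_e\rho$. If $f=e$ or $h=e$, the bound $|H(e,e)|\le1/\varepsilon$ suffices.

For item 3, let $e,e'$ enter $x$ and let $f$ leave it. As a function of $\zeta_{e'}$, the amplitude $y(f)$ has the form $(S_x(f,e)+B\zeta_{e'})/(1-\zeta_{e'}\rho')$. Thus (6) gives $|H(f,e)|\ge\varepsilon\kappa_x/8$. By item 1, $|H(f,e)|$ and $|H(e,f)|$ both exceed $\varepsilon^2\kappa_x$. Now use item 2 at most twice. ∎

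Fix a source link $o$ and write $\psi=H(\cdot,o)$. In a regular sample, items 1 and 2 give
$$|H(f,e)|\le\varepsilon^{-4}\min\left\{\frac{|\psi(f)|}{|\psi(e)|},\frac{|\psi(e)|}{|\psi(f)|}\right\}.\tag{9}$$
Two further facts hold in every sample.

*(Paths.) If $|H(f,e)|\ge t$, then $e$ and $f$ are joined by a chain of adjacent links $h$ with $|H(h,e)|\ge\varepsilon^7t$.*

To see this, restrict $H(\cdot,e)$ to the component of $e$ in the set of such links. The restriction solves the defining equation of $H(\cdot,e)$ up to an error of at most $2\varepsilon^7t$ per link. If $f$ were outside the component, applying $H$ would give $t\le2\sqrt N\varepsilon^7t/\eta<t$.

*(Barriers.) Let $X,Y$ be disjoint node sets whose links lie in $A,B$ respectively. Replace the blocks on $X\cup Y$ by other unitary blocks or by zero. The new Green function satisfies*
$$\|H'_{BA}\|\le(1+2/\eta)^2\|H_{BA}\|\le\tfrac12\varepsilon^{-13}\max_{f\in B,\,e\in A}|H(f,e)|.\tag{10}$$

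To see this, change $X$ first and then $Y$. The perturbations $D_X,D_Y$ have norm at most 2. The resolvent identities give $H''_{BA}=H_{BA}(1+D_XH''_{AA})$ and $H'_{BA}=(1+H'_{BB}D_Y)H''_{BA}$.

Criticality enters through the next lemma, a finite-volume index argument in the spirit of [4] that uses Kitaev's flow of a unitary matrix [14]. Call a lattice path *bright* if $|H(f,e)|\ge\tau$ for all ordered pairs of its links. Here $\tau=L^{-C}$ is fixed in the proof. The law of the family of bright paths is invariant under all lattice isometries.

**Lemma 2.** *Let $1\le\ell\le L/50$ be an integer. With probability at least $1/15$, there is a bright path that starts within $20\ell$ of the origin and ends on first reaching distance $\ell$ from its start.*

*Proof.* For a rectangle $\Omega$ of nodes, let $G_\Omega=(1-\sum_{x\in\Omega}U_x)^{-1}$. Its entries from entering links to leaving links form a unitary matrix $s_\Omega$. Call $\Omega$ *leaky* if $|s_\Omega(f,e)|\ge\varepsilon^3$ for some pair at distance greater than $\ell$.

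Consider $\Omega_n=[n-5\ell,n+5\ell]\times[1,3\ell]$ for $n=0,12\ell$, and their convex hull $\Omega$. Let $p$ be the largest of their three leak probabilities. Label the bottom links by their horizontal position, so that inputs $k$ are even and outputs $j$ are odd. Define
$$\nu_n=\sum_{k\le n<j}|s_{\Omega_n}(j,k)|^2-\sum_{j\le n<k}|s_{\Omega_n}(j,k)|^2,$$
with both sums restricted to $|j-k|\le\ell$.

Suppose $\Omega_0$ is not leaky. We first show that $\nu_0$ is within $o(1)$ of an integer. Let $\Pi$ be the projection onto the image under $s_{\Omega_0}$ of the inputs $-3\ell\le k\le0$. Let $\chi$ project onto the outputs $|j|\le2\ell$.

Take one output inside this window and one outside. The inputs within $\ell$ of both are either all among the selected inputs or all outside them. Orthogonality of rows therefore bounds each entry of $\chi\Pi(1-\chi)$ by $N\varepsilon^3$. The eigenvalues $t_i$ of $\chi\Pi\chi$ satisfy
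$$\sum t_i(1-t_i)=\|\chi\Pi(1-\chi)\|_{HS}^2=o(1).$$
So $\operatorname{Tr}\chi\Pi$ is within $o(1)$ of an integer. Normalization of the $\ell$ rows with $-2\ell\le j<0$ gives $\operatorname{Tr}\chi\Pi=\nu_0+\ell+o(1)$, as required.

Reflect the sample in the vertical axis, and call the resulting flow $\tilde\nu_0$. Then
$$\nu_0+\tilde\nu_0=\sum_{|j|\le\ell}|s_{\Omega_0}(j,0)|^2=1-o(1).$$
Thus, given that $\Omega_0$ is not leaky, the nearest integer is at least 1 or at most 0 with equal probability. The two small rectangles are independent. With probability at least $(1-p)^2/4$, neither is leaky and $\nu_0-\nu_{12\ell}\ge1-o(1)$.

Suppose in addition that $\Omega$ is not leaky and that all entries of $G_\Omega$ are at most $\varepsilon^{-2}$. For the pairs occurring in $\nu_n$,
$$s_\Omega(j,k)-s_{\Omega_n}(j,k)=\sum_es_{\Omega_n}(j,e)G_\Omega(e,k)=O(N\varepsilon),$$
where $e$ enters $\Omega_n$ from $\Omega\setminus\Omega_n$. Both flows can therefore be computed with $s_\Omega$. The segment $(0,12\ell]$ has equally many inputs and outputs, so unitarity forces $\nu_0-\nu_{12\ell}=o(1)$, a contradiction. With (8), this gives $(1-p)^2/4\le p+o(1)$, and hence $p\ge1/7$.

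Take a rectangle that is leaky with probability at least $1/7$. On that event, choose a witnessing pair $e,f$ using only the blocks in the rectangle. Multiply all other blocks by a complex number $\zeta$. The resulting Green function is almost surely holomorphic for $|\zeta|<1$, and its $(f,e)$ entry at $\zeta=0$ is the chosen scattering amplitude. Multiplication by a phase preserves the law of the sample, so Jensen's inequality gives
$$\mathbb E[\ln|G(f,e)|\mid\text{leaky}]\ge\ln\varepsilon^3 .$$
Also $\mathbb E\ln_+\max|G|\le C\ln L$ by (8). By Markov's inequality, there is $\tau_0=L^{-C}$ such that the rectangle is leaky and $|G(f,e)|\ge\tau_0$ with probability at least $1/14$.

In a regular sample, (Paths) now joins $e$ to $f$ by links with $|H(h,e)|\ge\varepsilon^8\tau_0$. By Lemma 1, this chain is bright with $\tau=\varepsilon^{20}\tau_0^2$. Take a path in it and stop at distance $\ell$. ∎

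For a node set $V$, let $R(V)$ consist of the nodes within distance 1 of $V$, together with the endpoints of all links $f$ such that $|H(f,e)|\ge\tau$ for some link $e$ touching $V$. The map $R$ is increasing, and $R(V)$ contains every bright path that meets $V$.

**Lemma 3.** *Let $R_1,R_2,\dots$ come from independent samples, and let $m=\lceil C\ln L\rceil$. For any nonempty $V$, the set $R_m\cdots R_1(V)$ is the whole torus with probability at least $1-L^{-28}$.*

*Proof.* Let $\gamma,\gamma'$ be lattice paths with displacements $v,v'$. At least $|\det(v,v')|$ translates of $\gamma'$ meet $\gamma$. Indeed, if the determinant is nonzero, the periodic extensions of the two paths intersect after any translation. Hence $\gamma-\gamma'$ meets every coset of $\mathbb Zv+\mathbb Zv'$.

We first construct one move. Let $100\le\ell\le L/50$ and $s=\lfloor\ell/100\rfloor$, and fix a direction. Suppose the current set contains a path $\gamma$ from a node $x$, stopped at distance $s$, with displacement $v_1$.

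By Lemma 2 and rotation symmetry, with probability at least $1/30$ the next sample has a bright path of scale $s$ near the origin whose displacement satisfies $|\det(v_1,v_2)|\ge s^2/2$. At least $s^2/2$ of its translates meet $\gamma$. The translations involved lie in a deterministic set of size $Cs^2$. Averaging over that set and using translation invariance, such a path $\gamma'$ meets $\gamma$ with probability at least $c$. It then lies within $3s$ of $x$.

In the following sample, with probability at least $1/60$ there is a bright path of scale $\ell$ near the origin whose displacement $v$ is within $45^\circ$ of the chosen direction. Let $v_0$ be the displacement of its initial segment of scale $s$. The identity
$$\det(v_1,v_2)v_0=\det(v_0,v_2)v_1-\det(v_0,v_1)v_2$$
shows that one determinant on the right has modulus at least $s^2/4$. The same averaging, now over $C\ell^2$ translations, shows that such an initial segment meets $\gamma\cup\gamma'$ with probability at least $c$.

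Thus two samples connect $x$, with probability at least $c$, to a node within $\ell/25$ of $x+v$, where $|v|_\infty=\ell$.

Now follow the component of a fixed node of $V$. After one step its radius $r$ about that node is at least 1. While $r\le L/5000$, a successful move with $\ell=100r$ multiplies $r$ by at least 96. Once $r>L/5000$, moves with $\ell\le L/100$ are available from every node of the component.

Let $\rho$ be the Euclidean distance from the component to a target node. If $\rho\ge400$, move from the nearest node toward the target with $\ell=\lfloor\min(\rho/4,L/100)\rfloor$. Success reduces $\rho$ by at least $0.4\ell\ge\rho/200$. If $\rho<400$, the deterministic growth of $R$ finishes in 400 steps.

In total $O(\ln L)$ successes suffice, and each attempt succeeds with conditional probability at least $c$. A binomial tail bound and a union bound over targets complete the proof. ∎

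We now transfer this growth to a single sample. Call a sample *$(b,\sigma)$-smooth* if, for every source $o$ and every $\theta>0$, the following does not occur: two connected link sets, each of diameter at least $b$, lie within distance $4b$, with $|\psi|\ge\theta$ on one and $|\psi|<\sigma\theta$ on the other.

Put $q=\sigma\varepsilon^{56}\tau^2$. Choose deterministic thresholds $\theta_0\in[1/\eta,2/\eta]$ and $\theta_{k+1}\in[q\theta_k/2,q\theta_k]$. By averaging over these intervals, we can arrange that
$$\mathbb P\big(\text{some }|\psi(e)|\text{ is within }\varepsilon\theta_k\text{ of }\theta_k\big)\le4N\varepsilon.\tag{11}$$
Let $M$ be the maximum of $|\psi|$ over links at distance at least $b$ from $o$.

**Lemma 4.** *Suppose the sample is $(b,\sigma)$-smooth outside an event of probability $O(N^3\varepsilon)$. For each $j$, the following holds with probability at least $1-L^{-23}$. If $M\ge\theta_j$, then every node is within $b$ of a link with $|\psi|\ge(q/2)^m\theta_j$.*

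*Proof.* We use the van den Berg–Kesten–Reimer inequality [12]. For independent variables and Borel events $A,B$, let $A\square B$ be the event that disjoint sets of the variables force $A$ and $B$, whatever values the others take. Then $\mathbb P(A\square B)\le\mathbb P(A)\mathbb P(B)$. Our variables are the blocks $U_x$.

Let $V(\theta)$ be the set of nodes within $b$ of a link with $|\psi|\ge\theta$. For $k\ge j$, put $V_k=V(\theta_k)$ if $M\ge\theta_j$, and let $V_k$ be the whole torus otherwise. We claim that, for every increasing family $\mathcal A$ of node sets,
$$\mathbb P(V_{k+1}\notin\mathcal A)\le\mathbb P(R'(V_k)\notin\mathcal A)+O(N^3\varepsilon),\tag{12}$$
where $R'$ comes from an independent sample.

We may assume that $\mathcal A$ is nonempty. Take a regular, smooth sample that avoids the events (11) for $j$ and $k$. Suppose $V_k=V$ and $V_{k+1}\notin\mathcal A$, so that $M\ge\theta_j$. Write $\theta=\theta_k$, and define
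$$X=V(\varepsilon^8\theta),\qquad Y=V(q\theta)^c .$$

*The blocks in $X$ force $V_k=V$.* Changing all other blocks changes $\psi$ by at most $2\sqrt N\varepsilon^8\theta/\eta<\varepsilon\theta$. No amplitude can then cross $\theta_j$ or $\theta_k$.

*The blocks outside $X\cup Y$ force $R(V)\notin\mathcal A$.* By (Paths), all links with $|\psi|\ge\varepsilon^8\theta$ lie in the component $\Sigma$ of $o$ in $\{|\psi|\ge\varepsilon^{15}\theta\}$. This component has diameter at least $b$, and $X$ is within $b$ of it. All links within $b$ of a node of $Y$ have $|\psi|<q\theta$. Smoothness therefore gives $\operatorname{dist}(Y,\Sigma)>4b$, and so $\operatorname{dist}(X,Y)>3b$.

Suppose $e$ touches $X$, $f$ touches $Y$, and $|H(f,e)|\ge\tau':=\varepsilon^{13}\tau$. By (Paths) and (9), they are joined by a chain on which
$$|\psi|<\varepsilon^{-15}q\theta/\tau'^2=\sigma\varepsilon^{15}\theta .$$
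This chain and $\Sigma$ contradict smoothness. Hence all such entries are below $\tau'$.

By (10), these entries stay below $\tau$ after any change of the blocks in $X\cup Y$. In every sample so obtained, $R(V)\subset Y^c\subset V_{k+1}$, where $V_{k+1}$ refers to the original sample. Thus $R(V)\notin\mathcal A$.

The sample therefore lies in $\{V_k=V\}\square\{R(V)\notin\mathcal A\}$. Applying the inequality and summing over $V$ proves (12).

By integration over level sets, (12) extends to increasing functions with values in $[0,1]$. Averaging over $R'$ preserves this class of functions. We may thus iterate (12) $m$ times and apply Lemma 3. The total error is $L^{-28}+O(mN^3\varepsilon)\le L^{-23}$. ∎

To pass to eigenvectors we use spectral averaging and point-contact states [15]. Let $U^o$ be $U$ with $z_o=0$, and put $\varphi_\lambda=(\lambda-U^o)^{-1}s_o$. Whenever this inverse exists,
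$$\Psi=z_o\Psi(o)\varphi_\lambda+(\lambda-U^o)^{-1}(\lambda-U)\Psi\tag{13}$$
for every vector $\Psi$. By (7), $|\varphi_1(f)|=|G(f,o)/G(o,o)|$.

Let $\mu_o$ be the spectral measure of $U$ at $o$. Its average over $z_o$ is uniform on the circle, because every term of $U^n(o,o)$, $n\ge1$, contains $z_o$. Moreover, given the saddle energies, $\lambda^{-1}U^o$ has the law of $U^o$.

Consider any property of $|\varphi_\lambda|$ and $\|(\lambda-U^o)^{-1}\|$ that fails at $\lambda=1$ with probability at most $L^{-18}$. We count non-invertibility as failure. Markov's inequality shows that, with probability at least $1-L^{-13}$,
$$\mu_o(\text{the property fails})<1/(4N)\quad\text{for all }o.\tag{14}$$
An eigenvector that is largest at $o$ gives its eigenvalue $\mu_o$-mass at least $1/N$. It is therefore a multiple of a state $\varphi_\lambda$ that has the property.

*Proof of Theorem 2.* By item 3 of Lemma 1, regular samples are $(1,\sigma)$-smooth with $\sigma=[\varepsilon^{10}/(1+e^{W/\Delta})]^{10}$, and they have $M\ge\sigma/2$. Apply Lemma 4 at the first $j$ with $\theta_j\le\sigma/2$. Together with Lemma 1 and (8), it shows that the property
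$$\min_f|\varphi_\lambda(f)|\ge e^{-\Lambda_1},\qquad\|(\lambda-U^o)^{-1}\|\le N\varepsilon^{-2}$$
satisfies (14), with $\Lambda_1=C\ln L(\ln L+W/\Delta)$.

Put $\Lambda=\Lambda_1+70\ln L$. Let $\Psi$ be as in the theorem, and choose $o$ with $|\Psi(o)|^2\ge1/N$. The spectral part of $\Psi$ outside $|\lambda'-\lambda|\le e^{-\Lambda}$ has norm at most $e^{-\Lambda}$. This window therefore has $\mu_o$-mass at least $1/(4N)$, and it contains a $\lambda'$ with the property. Equation (13) at $\lambda'$ gives
$$|\Psi(f)|\ge N^{-1/2}e^{-\Lambda_1}-2N\varepsilon^{-2}e^{-\Lambda}\ge e^{-\Lambda}.\qquad∎$$

Theorem 2 also applies to the infinite network. Restrict a solution of $U\Psi=\lambda\Psi$, $|\lambda|=1$, to the links inside $[-r,r]^2$, and embed this square in a torus of side $4r$. The restriction vanishes on some links. Its error in the eigenvalue equation is at most twice the norm of $\Psi$ on the boundary links. By Borel–Cantelli, almost surely, for all large $r$ and all solutions,
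$$\|\Psi\|_{\rm boundary}\ge e^{-C\ln r(\ln r+W/\Delta)}\,\|\Psi\|_{\rm inside}.\tag{15}$$
No eigenfunction can therefore decay exponentially or stretched-exponentially.

We turn to the role of classical percolation. So far $W/\Delta$ has entered only through $\sigma$. To prove Theorem 1 we show that, on scales above $a$, smoothness holds with a $\sigma$ independent of $W/\Delta$.

Color the counterclockwise plaquettes black and the clockwise ones white. At each node, a black bond joining two black centers crosses a white bond joining two white centers. Declaring the black bond open when $u_x>0$, and the white bond otherwise, defines critical bond percolation and its dual.

Given $K$, call the black bond a *wall* if $u_x>K\Delta$, and the white bond a wall if $u_x<-K\Delta$. The amplitude for crossing a wall is at most $e^{-K/2}$. Making any collection of walls perfectly reflecting changes $U$ by at most $2e^{-K/2}$ in norm. Call the remaining nodes *soft*. They have density $2\delta$, where $\delta=K\Delta/2W$, and they are independent of the signs of the $u_x$.

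We use three standard facts [11], valid for $\delta\le1/4$.

- The annulus four-arm probabilities satisfy $\pi(r,s)\pi(s,t)\asymp\pi(r,t)$ and $\pi(r,t)\ge c(r/t)^{2-c}$. This also gives the comparison of correlation lengths stated after Theorem 1.
- At density $\frac12+\delta$, a rectangle of fixed shape and size $r$ is crossed with probability at least $1-Ce^{-cr/\xi(\delta)}$.
- At density $\frac12-\delta$, an annulus of fixed shape and size $O(\xi(\delta))$ contains a circuit with probability at least $c$.

**Lemma 5.** *Let $\delta\le1/4$ and $b=\lceil C\xi(\delta)\ln L\rceil\le L/100$. Consider the frame between concentric rectangles with half-sides $(b/8,b/40)$ and $(b/6,b/20)$. With probability at least $1-L^{-40}$, it contains a surrounding black circuit made of walls and at most $C\ln^2L$ soft bonds. The same holds for white circuits and for the rotated frame.*

*Proof.* Let $\tilde\pi$ be the probability that four arms exist after some resetting of the soft bonds. We recall the stability argument of Garban, Pete and Schramm [16]. Starting from a successful resetting, restore the soft bonds between radii $2^{i+2}$ and $2^{j-2}$ one at a time. Either the arms survive, or a bond at some scale $2^k$ is pivotal. Independence of disjoint regions gives
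$$\tilde\pi(2^i,2^j)\le\pi(2^{i+2},2^{j-2})+C\delta\sum_{k=i+2}^{j-3}4^k\,\tilde\pi(1,2^{k-2})\,\tilde\pi(2^i,2^{k-1})\,\tilde\pi(2^{k+2},2^j).$$
If $\tilde\pi\le C'\pi$ on the right, that side is at most $C\pi(2^i,2^j)[1+C'^3\delta4^j\pi(2^j)]$. Induction upward in $j$ and downward in $i$ therefore gives $\tilde\pi\le C'\pi$ up to radius $c\xi(\delta)$.

Call a soft bond *important* if, after some resetting, it has four arms to this radius. By (3), a block of side $C_1\xi(\delta)$ contains a bounded mean number of important bonds.

Call a block *good* if two conditions hold. Its neighborhood contains at most $C_2$ important bonds, and the $3\times1$ rectangles of blocks that contain it are crossed lengthwise by black walls and soft bonds. These bonds have density $\frac12+\delta$. For large $C_1$ and then large $C_2$, goodness has probability close to 1, and it has finite range of dependence.

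A Peierls estimate gives a circuit of good blocks in the middle third of the frame, with the stated probability. It yields a black circuit containing at most $C\ln^2L$ important bonds.

As in [17], choose a minimal subset of this circuit's soft bonds which, together with all black walls, contains a surrounding circuit in the frame. Every chosen bond is pivotal and far from the boundary of the frame. It is therefore important. ∎

**Lemma 6.** *Let $K=28\ln(1/\varepsilon)$, with $\delta$ and $b$ as in Lemma 5. Outside an event of probability $O(N^3\varepsilon)$, the sample is $(b,e^{-C\ln^3L})$-smooth.*

*Proof.* Around each point of a grid of spacing at most $b/100$, choose a black circuit $\alpha$ in the frame of Lemma 5 and a white circuit $\beta$ in the rotated frame. Make the choices using only the saddle energies. The two circuits cross, and they can cross only at soft nodes.

Call the soft nodes on $\alpha\cup\beta$ *special*. Call each incidence of a link with a special node a *terminal*. Form a cut network by making the walls on $\alpha\cup\beta$ perfect and deleting the blocks at the special nodes. Its inputs and outputs are the terminals. We may assume that the sample is regular. By (8), we may also assume that the damped Green functions $H'$ of all cut networks have entries at most $\varepsilon^{-2}$.

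The black and white bonds divide the plane into square tiles, one for each link. Given $t$, call a tile *high* if $|\psi|\ge t$ and *low* otherwise. The sides separating high from low tiles form the level lines at $t$.

*Claim. If no terminal has $|\psi|\in[\varepsilon^{18}t,\varepsilon^{-18}t]$, then no level line at $t$ joins $\alpha$ to $\beta$ within distance $b/5$ of the grid point, provided the four links at each special node are all high or all low.*

Suppose there is such a line. Take a subarc $\gamma$ from $\alpha$ to $\beta$ whose interior avoids both circuits. It avoids all special nodes. Each face of $\alpha\cup\beta$ is bounded by a simple cycle. So $\gamma$, together with an arc of one such cycle, bounds a disc $\mathcal D$ within a face.

This arc starts on a black bond and ends on a white bond, so it changes color an odd number of times. Each change occurs at a crossing of $\alpha$ and $\beta$, where $\mathcal D$ contains exactly one terminal. At every other special node on the arc, $\mathcal D$ contains two. Thus $\mathcal D$ contains an odd number of terminals.

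Now inject unit flux at a high input $e$. Equations (9) and (10), applied to the deletion of the high and the low special nodes, bound its amplitude on every low link by $\varepsilon/2$. Perfecting the walls adds at most $2e^{-K/2}/\eta^2\le\varepsilon/2$. Thus $|H'(f,e)|\le\varepsilon$ for all low $f$. The same holds with high and low interchanged.

At each remaining node, resolve the flux into nonnegative currents from incoming to outgoing links, respecting the perfect walls. These currents pass through sides of tiles, and each is at most the intensity on either neighboring tile. Every side of $\gamma$ therefore carries at most $\varepsilon^2$. Damping removes a total flux of at most $2\eta N\varepsilon^{-4}=2N\varepsilon^2$.

Consequently, each input in $\mathcal D$ delivers flux $1-O(N\varepsilon^2)$ to outputs in $\mathcal D$. The scattering matrix of the cut network is a contraction, so $\mathcal D$ has at least as many outputs as inputs. The same applies to its complement. The total numbers of inputs and outputs agree, so they also agree within $\mathcal D$. The number of terminals in $\mathcal D$ is then even. This contradiction proves the claim.

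Suppose now that two sets violate $(b,\sigma)$-smoothness at level $\theta$. They contain paths of diameter at least $b/2$ in a common square of side $10b$.

For every $t\in(\sigma\theta,\theta)$, some component of the level lines that meets this square has diameter at least $b/2$. Otherwise, fill in all components that meet the square. The filled sets are nested or disjoint, and one can walk around them, so the rest of the square is entirely high or entirely low. Neither path fits inside the filled sets, which is a contradiction.

A level line of this diameter meets both circuits of a nearby grid point. The $O(1)$ relevant grid points have $O(\ln^2L)$ terminals in total. At a soft node, item 3 of Lemma 1 shows that the four values of $\ln|\psi|$ differ by $O(\ln L)$. The hypotheses of the claim therefore fail only for $\ln t$ in a set of length $O(\ln^3L)$. Hence $\ln(1/\sigma)\le C\ln^3L$. ∎

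*Proof of Theorem 1(a).* Take $K$ as in Lemma 6. If $\delta>1/4$, then $W/\Delta=O(\ln L)$ and Theorem 2 suffices. Otherwise $\xi(\delta)\le a$, and we may choose the constant so that $a_*\ge100b$.

We may assume $a_*\le L$, which by (3) implies $W/\Delta\le L^2$. Item 3 of Lemma 1 then gives $M\ge e^{-CL^3}$. Apply Lemma 4, with the smoothness of Lemma 6, to all $j\le CL^3$, and use the first $j$ with $\theta_j\le M$. With probability at least $1-L^{-19}$, every node is within $b$ of a link with
$$|\psi|\ge(q/2)^{m+1}M\ge e^{-C\ln^4L}M .$$
This relation is homogeneous in $\psi$. It passes to $\varphi_1$ by item 1 of Lemma 1, and then to all eigenvectors by (14). For an eigenvector, the corresponding maximum satisfies $M^2\ge P_{\rm out}/N$. This proves (4). ∎

To count the states with $P_{\rm out}\ge L^{-C}$, use the proof of Lemma 2 at $\ell=\lfloor4a_*\rfloor$, together with (8) and translation invariance. The mean number of links $o$ for which $|\varphi_1|\ge L^{-C}$ somewhere beyond distance $\ell$ is at least $c(L/a_*)^2$.

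By spectral averaging, this number equals the mean of $\sum|\Psi(o)|^2$ over pairs $(\Psi,o)$ for which $\Psi/\Psi(o)$ has the same property. Pairs with $|\Psi(o)|^2\le L^{-10}$ contribute $o(1)$. Every other pair has $P_{\rm out}\ge L^{-C}$, and each eigenvector contributes at most 1. The stated count follows.

*Proof of Theorem 1(b).* Use the walls defined by the given $K$. Each box is surrounded, within distance $CL_b$, by a circuit of black walls with probability at least $c$. These events have finite range of dependence on the grid of boxes, and there are at least $L$ boxes. With probability $1-e^{-cL}$, a positive fraction of the boxes are separated from $o$ in this way.

Let $G'$ be the Green function after one such circuit is made perfect. Then $G'(f,o)=0$ for $f$ in the box. By (8), with probability $1-O(L^{-24})$, all these boxes satisfy
$$|G(f,o)|\le2e^{-K/2}\|G\|\|G'\|\le L^Ce^{-K/2}.$$
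Equation (14) now gives $P_i\le L^Ce^{-K}\le e^{-K/2}$. ∎

A similar argument shows that the order of $\Lambda$ in Theorem 2 is optimal over saddle laws when $W/\Delta\ge C\ln L$. Take $u_x=\pm W$, and let $G'$ belong to the network with all nodes perfectly reflecting. By the Russo–Seymour–Welsh estimates [11], with probability tending to 1, two given links at distance $L/4$ are separated by $n\ge c\ln L$ disjoint circuits. In the expansion of $G(f,o)$ around $G'$, each perturbation crosses at most one circuit. Hence, using (8),
$$|G(f,o)|\le\|G'\|\sum_{k\ge n}\big(2e^{-W/2\Delta}\|G'\|\big)^k\le e^{-c(W/\Delta)\ln L}.$$
By spectral averaging, some eigenvector is this small at $f$, with probability tending to 1.

In summary, for the uniformly distributed saddle energies studied by Klesse and Metzler, the percolation length $a$ separates two regimes up to logarithmic factors. Below it, classical barriers make a positive fraction of all box probabilities exponentially small. Above it, all box probabilities obey a quasi-polynomial lower bound that is independent of $d/l$, however large the system. Replacing the powers of $\ln L$ in (4) and (5) by a single logarithm would bound $\alpha_0$ uniformly in $L$. That step, and the equality of $\alpha_0$ for different $d/l$, remain open.

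---

[1] J. T. Chalker and P. D. Coddington, J. Phys. C **21**, 2665 (1988).

[2] H. Obuse *et al.*, Phys. Rev. Lett. **101**, 116802 (2008); F. Evers, A. Mildenberger and A. D. Mirlin, *ibid.* **101**, 116803 (2008).

[3] M. R. Zirnbauer, Nucl. Phys. B **941**, 458 (2019); S. Mu, A. A. Saberi and M. R. Zirnbauer, arXiv:2606.21679.

[4] J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994); F. Germinet, A. Klein and J. H. Schenker, Ann. Math. **166**, 215 (2007).

[5] J. Asch, O. Bourget and A. Joye, Ann. Henri Poincaré **11**, 1341 (2010); J. Stat. Phys. **147**, 194 (2012).

[6] S. A. Trugman, Phys. Rev. B **27**, 7539 (1983).

[7] D.-H. Lee, Z. Wang and S. Kivelson, Phys. Rev. Lett. **70**, 4130 (1993); see also the work of Chalker and Eastmond cited in [8].

[8] R. Klesse and M. Metzler, Europhys. Lett. **32**, 229 (1995), arXiv:cond-mat/9508066.

[9] M. Metzler, *The Influence of Percolation in the generalized Chalker-Coddington Model*, arXiv:cond-mat/9809285.

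[10] I. A. Gruzberg, A. Klümper, W. Nuding and A. Sedrakyan, Phys. Rev. B **95**, 125414 (2017).

[11] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008); G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Ch. 11.

[12] J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985); D. Reimer, Combin. Probab. Comput. **9**, 27 (2000). For continuous variables, see R. Arratia, S. Garibaldi and A. W. Hales, arXiv:1508.05337.

[13] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[14] A. Kitaev, Ann. Phys. **321**, 2 (2006), Appendix C.

[15] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); R. Bondesan, D. Wieczorek and M. R. Zirnbauer, Phys. Rev. Lett. **112**, 186803 (2014).

[16] C. Garban, G. Pete and O. Schramm, arXiv:1305.5526, Lemma 8.4.

[17] H. Duminil-Copin, I. Manolescu and V. Tassion, arXiv:2111.14414.
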